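# Stable Magnon Inflation on Any Steep Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single-derivative scalar interaction can support linearly stable slow-roll inflation on any steep potential. We work in magnon inflation with two or more fields, keeping the scalar kinetic terms and making the preferred frame dynamical. We derive the exact reduced Hamiltonian of the fluctuations. It shows that both previously proposed mechanisms are unstable when the frame's kinetic terms are positive and sufficiently small. We then construct a different class of solutions. For any complete target space, any potential with $|\nabla\mathcal V|\ge c\,\mathcal V$, and any slow-roll history with $\sqrt{2\varepsilon}$ below $c$, a suitable one-form makes that history an exact solution. The fluctuation energy is positive at every wavelength, and it decays at a rate independent of wavenumber, steepness and number of fields. A very steep exponential potential gives, at leading order, $r\simeq0.03$ for $n_s=0.965$.

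## 1 Introduction

Slow-roll inflation accounts for the observed primordial fluctuations, but in its usual form it needs a very flat potential. In units $M_p=1$ the requirement is

$$
\varepsilon_{\rm st}=\frac{\mathcal G^{ab}\mathcal V_{,a}\mathcal V_{,b}}{2\mathcal V^2}\ll1 ,\tag{1.1}
$$

where $\mathcal G_{ab}$ is the target-space metric. Such potentials are hard to obtain from high-energy physics, and it has been conjectured that $|\nabla\mathcal V|\ge c\,\mathcal V$ always holds with $c$ of order one [1].

Adshead, Blas, Burgess, Hayman and Patil [2] proposed to evade (1.1) using a unit timelike vector $U^\mu$ and the interaction

$$
\Delta\mathcal L=-\sqrt{-g}\;\mathcal A_a(\phi)\,U^\mu\partial_\mu\phi^a .\tag{1.2}
$$

When this term dominates, $\varepsilon=-\dot H/H^2=-\mathcal A_a\dot\phi^a/2H^2$. This can be small on a steep potential, and it vanishes if $\mathcal A_a$ is parallel to $\mathcal V_{,a}$. They called the scenario magnon inflation. They computed its inhomogeneous fluctuations for two fields and $\varepsilon\neq0$, with $U^\mu$ treated as auxiliary. Stability in the presence of the two-derivative terms was left open.

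In this paper we include scalar and frame kinetic terms and ask which potentials admit stable magnon inflation. The stability of the frame turns out to depend on the combination

$$
m:=\mathcal G_{ab}\dot\phi^a\dot\phi^b+2\dot H ,\tag{1.3}
$$

which acts as a squared mass for its tilt. When (1.2) dominates $\dot H$ and $\varepsilon>0$, this is negative. The tilt then grows quickly in just the regime where $U^\mu$ appears to be auxiliary. The static $\varepsilon=0$ solutions have a gradient instability instead.

Our main result is that both problems can be avoided on every steep potential. We take $\mathcal V$, $\mathcal G_{ab}$ and the expansion history as given, and construct a one-form that vanishes on the trajectory while its field strength balances the slope of $\mathcal V$. For every wavenumber, the energy $\mathcal E$ of the linear fluctuations is positive and obeys

$$
\mathcal E(t)\le3\,\mathcal E(t')\exp\left[-\int_{t'}^t\left(\tfrac32-C\delta\right)H\,dt\right],\qquad t\ge t' .\tag{1.4}
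$$

Here $C$ is an absolute constant, and $\delta$, defined in (3.9), can be made small throughout slow roll. No decoupling limit or sub-horizon approximation enters (1.4).

Several ingredients have precedents. Magnetic drift was used for inflation in [3, 4]. Rapid-turn models also inflate nearly along the level sets of steep potentials [5], but they require relations between the metric and the potential [6]. The fluctuations of one inflaton with a dynamical frame were studied in [7] for $\mathcal A_a=0$, and in [8–10] for single-field versions of (1.2). In particular, [8, 9] found instabilities caused by the coupling to $\nabla\cdot U$, and [10] found a positive tilt mass. What we add is the multi-field Hamiltonian, the construction for arbitrary $\mathcal V$ and $\mathcal G_{ab}$, and the estimate (1.4).

## 2 Two-derivative action

This section gives the action and constructs the backgrounds.

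### 2.1 Action, scales and field equations

For $n$ scalars we take

$$
S=\int d^4x\sqrt{-g}\Big[\tfrac12R-\mathcal V-\mathcal A_aU^\mu\partial_\mu\phi^a-\tfrac12\mathcal G_{ab}\,\partial\phi^a\!\cdot\partial\phi^b+\tfrac\alpha2a_\mu a^\mu-\tfrac\lambda2\Theta^2-\gamma\,\omega_{\mu\nu}\omega^{\mu\nu}\Big],\tag{2.1}
$$

with $U^\mu U_\mu=-1$. Here $a_\mu$, $\Theta$ and $\omega_{\mu\nu}$ are the acceleration, expansion and twist of $U^\mu$. The last three terms form the Einstein-aether action with luminal gravitons. Their couplings are constants with

$$
0<\alpha<2,\qquad\lambda>0,\qquad\gamma>0 .
$$

The Lorentz-breaking scale is of order $\sqrt\alpha$. We write

$$
b=1+\tfrac32\lambda,\qquad g=\frac{2b}\lambda,\qquad\eta=\frac{\dot\varepsilon}{H\varepsilon},\qquad\mathcal F_{ab}=\partial_a\mathcal A_b-\partial_b\mathcal A_a .
$$

The scalars and gravitons have unit characteristic speed. The frame modes have squared speeds $\gamma/\alpha$ and $c_\chi^2=(2-\alpha)/(\alpha g)$. All the speeds equal one if $\gamma=\alpha$ and $\lambda=\alpha/(1-2\alpha)$.

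On flat FRW with $U^\mu$ aligned, the $U^\mu$ equation holds by isotropy. With $s$ the arc length of the trajectory, the remaining equations are

$$
3bH^2=\tfrac12\dot s^2+\mathcal V,\qquad-2b\dot H=\dot s^2-\mathcal A_a\dot\phi^a,\tag{2.2}
$$

$$
\mathcal G_{ab}\big(D_t\dot\phi^b+3H\dot\phi^b\big)+\mathcal V_{,a}+\mathcal F_{ab}\dot\phi^b-3H\mathcal A_a=0 .\tag{2.3}
$$

#### Coordinates along the trajectory

For $\dot s>0$ we use Fermi coordinates $(s,\sigma^i)$ built on a parallel normal frame. If $\rho_i$ is the curvature vector of the trajectory, then

$$
\mathcal G_{ss}=1-2\rho_i\sigma^i+O(\sigma^2),\qquad\mathcal G_{si}=O(\sigma^2),\qquad\mathcal G_{ij}=\delta_{ij}+O(\sigma^2).
$$

Split the one-form as $\mathcal A=d\Lambda+\hat{\mathcal A}$, with $\Lambda=\int_0^1\sigma^i\mathcal A_i(s,\ell\sigma)\,d\ell$. The fluctuations depend on a mixing vector and a mass matrix, both evaluated at $\sigma=0$:

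$$
\Omega_i=\mathcal F_{is}+2\rho_i\dot s,\qquad\mathcal M_{ij}=\partial_i\partial_j\Big(\mathcal V-3H\Lambda+\dot s\hat{\mathcal A}_s-\tfrac12\dot s^2\mathcal G_{ss}\Big).\tag{2.4}
$$

### 2.2 Slow roll on a given potential

Let the target space be complete, with $n\ge2$, and let $\mathcal V$ be smooth. Prescribe a smooth $H(t)>0$ on $[t_0,t_1]$ with $0<\varepsilon\le1$, so that the history may include the end of inflation. Define

$$
\dot s=H\sqrt{2b\varepsilon},\qquad\mathcal V_*=b(3-\varepsilon)H^2 .\tag{2.5}
$$

We assume that $\mathcal V$ takes the value $\mathcal V_*(t_0)$, that $|\nabla\mathcal V|\ge c\,\mathcal V$ wherever $\mathcal V_*(t_1)\le\mathcal V\le\mathcal V_*(t_0)$, and that

$$
0<\sqrt{\frac{2\varepsilon}b}\left(1+\frac\eta{6-2\varepsilon}\right)<c .\tag{2.6}
$$

Steepness thus enters as a hypothesis, and a steeper potential admits more histories.

*Under these assumptions, for every smooth $M(t)>0$ there is a smooth one-form for which $H(t)$ belongs to an exact solution of (2.1), with*

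$$
\mathcal A_a=0,\qquad\mathcal F_{ij}=0,\qquad\mathcal M_{ij}=M^2\delta_{ij}\qquad\textit{on the trajectory.}\tag{2.7}
$$

To prove this we first construct the trajectory. The middle expression in (2.6) equals $-d\ln\mathcal V_*/ds$. Put $e=\nabla\mathcal V/|\nabla\mathcal V|$ and $f=(d\mathcal V_*/ds)/|\nabla\mathcal V|$. Start at a point where $\mathcal V=\mathcal V_*(t_0)$, choose a unit vector $e_\perp$ orthogonal to $e$, and solve

$$
\frac{d\phi}{ds}=f\,e+\sqrt{1-f^2}\;e_\perp,\qquad D_se_\perp=-(e_\perp\!\cdot D_se)\,e .\tag{2.8}
$$

These equations keep $e_\perp$ of unit length and orthogonal to $e$. The curve therefore has unit speed and satisfies $\mathcal V(\phi(s))=\mathcal V_*(s)$. By (2.6), $|f|$ stays bounded away from one. By completeness the curve stays in a compact set, so it exists on the whole interval. It is embedded because $\mathcal V$ strictly decreases along it.

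In a tubular neighbourhood of the curve, define

$$
\mathcal A=\Big(B_i\sigma^i+\tfrac12C_{ij}\sigma^i\sigma^j\Big)ds,\qquad B_i=-\frac{\mathcal V_{,i}}{\dot s}-\rho_i\dot s,\qquad C_{ij}=\frac{M^2\delta_{ij}-\mathcal V_{,ij}+\frac12\dot s^2\mathcal G_{ss,ij}}{\dot s},\tag{2.9}
$$

where the coefficients are evaluated on the curve and regarded as functions of $s$. Extend $\mathcal A$ to the whole target space with a smooth cutoff.

Equations (2.2) now hold by (2.5), and together they imply the tangential component of (2.3). The normal components of (2.3) read $\rho_i\dot s^2+\mathcal V_{,i}+B_i\dot s=0$, which is the definition of $B_i$. Since $\Lambda=0$, equation (2.4) gives (2.7). This completes the construction.

On these solutions

$$
m=3\lambda\varepsilon H^2>0,\qquad\Omega_i=\rho_i\dot s-\mathcal V_{,i}/\dot s ,\tag{2.10}
$$

so $\Omega$ does not depend on the choice of $M$. On a straight trajectory, the force from the single-derivative term exceeds Hubble friction by a factor of about $\sqrt{\varepsilon_{\rm st}/\varepsilon}$. The same term contributes nothing to $\dot H$.

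### 2.3 Two-field example with an exponential potential

Take a flat target space and $\mathcal V=\mathcal V_0\exp(-c_1s-c_2\sigma)$. Any sufficiently steep exponential takes this form after a rotation, with $c_1$ set to any chosen small value. Choose

$$
\mathcal A=c_2\sqrt{\frac{(3-\varepsilon)\mathcal V_0}{2\varepsilon}}\;e^{-c_1s/2}\,\sigma\,ds,\qquad\varepsilon=\tfrac12bc_1^2 .\tag{2.11}
$$

The line $\sigma=0$ then carries an exact power-law solution for every $c_2>0$, with

$$
M^2=c_2^2\,\mathcal V=bc_2^2(3-\varepsilon)H^2,\qquad\frac{\Omega^2}{M^2}=\frac{3-\varepsilon}{2\varepsilon}.\tag{2.12}
$$

Here the potential supplies the mass, and the one-form is linear in $\sigma$.

## 3 Fluctuations

We first give the quadratic theory about a general background. We then apply it to the solutions of [2] and to those of section 2.

### 3.1 Reduced Hamiltonian

#### Parameterization of the fluctuations

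We use the gauge $s=s(t)$, with spatial metric $a^2e^{2\zeta}\delta_{ij}$. The frame fluctuation is $U_i=-\partial_i\chi+u_i$, with $u_i$ transverse. We consider one real Fourier component with $k\neq0$ and write $\kappa=k/a$. Tensor modes have the same action as in general relativity.

Appendix A gives the vector Lagrangian

$$
L_V=\frac a2\Big[\alpha\dot u^2-(\gamma\kappa^2+m)u^2\Big].\tag{3.1}
$$

It also reduces the scalar sector to the canonical pairs $(\zeta,a^3p)$, $(\tau,ak^2q)$ and $(\sigma^i,a^3\pi_i)$. Put

$$
z=\zeta-\tfrac12q,\qquad\chi=\tau+z/H,\qquad J=\mathcal A_i\sigma^i .
$$

The Hamiltonian is $a^3\mathcal E_S$, where

$$
\begin{aligned}
\mathcal E_S={}&\frac12\Big(\frac{Hp}{\dot s}-\Omega\cdot\sigma\Big)^2+\varepsilon\kappa^2z^2+\frac m2\kappa^2\chi^2+\frac{2-\alpha}{4\alpha}\kappa^2q^2+\frac1{4g}\Big(p-2\kappa^2\tau+\frac{2J}\lambda\Big)^2\\
&+\frac12\Big|\pi-\tfrac12\mathcal F\sigma\Big|^2+\frac12\sigma^i\Big(\kappa^2\delta_{ij}+\mathcal M_{ij}-\frac{\mathcal A_i\mathcal A_j}\lambda\Big)\sigma^j ,
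\end{aligned}\tag{3.2}
$$

and $\mathcal F$ denotes the matrix $\mathcal F_{ij}$. This expression is exact in the couplings, the slow-roll parameters and $k$.

#### Positivity

From (3.1) and (3.2), the Hamiltonian is positive definite at every wavelength if

$$
\varepsilon>0,\qquad m\ge0,\qquad\mathcal M_{ij}\ge\mathcal A_i\mathcal A_j/\lambda ,\tag{3.3}
$$

where the last inequality is between matrices. All the solutions of section 2.2 satisfy (3.3) strictly, including through the end of inflation. Positivity on $[t_0,t_1]$ therefore survives small smooth changes of $\mathcal A_a$ and of the initial data.

There are two checks against earlier work. For one field and $\mathcal A=0$, the $p^2$ terms give $\dot\zeta^2$ the coefficient $b\varepsilon/(1+\lambda\varepsilon/2)$, which is the long-wavelength result of [7]. For $\dot H=0$, equation (1.3) reproduces the tilt mass of [10].

### 3.2 Solutions of the single-derivative action

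#### Backgrounds with $\varepsilon>0$

Let $v=u/a$ be the physical tilt of the frame, and let $\beta=d\ln v/d\ln a$. The equation of motion from (3.1) is

$$
\frac{d\beta}{d\ln a}=-(\beta+1)(\beta+2-\varepsilon)-\frac{m+\gamma\kappa^2}{\alpha H^2}.\tag{3.4}
$$

Suppose that on some interval

$$
-(m+\gamma\kappa^2)\ge\alpha(\ell+1)(\ell+2-\varepsilon)H^2
$$

for a constant $\ell>0$. Then (3.4) preserves $\beta\ge\ell$, so there is a solution growing at least as fast as $a^\ell$.

The formula for $\varepsilon$ in [2] applies when $\dot s^2\ll\varepsilon H^2$, and then $m\simeq-2\varepsilon H^2$. Long-wavelength tilts grow if

$$
\varepsilon>\frac{2\alpha}{2+\alpha}.\tag{3.5}
$$

Treating $U^\mu$ as auxiliary at Hubble frequencies requires $\alpha H^2\ll|m|$, that is, $\alpha\ll\varepsilon$. In this regime the growth rate is $H\sqrt{2\varepsilon/\alpha}\gg H$, so reducing $\alpha$ makes the instability faster. This conclusion does not apply to Chromo-natural inflation, which shares the background equations but has no field $U^\mu$.

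#### Static backgrounds with $\varepsilon=0$

The static example of [2] has $\mathcal V=\mathcal V(\psi)$ and $\mathcal A=A(\vartheta)\,d\psi$, with $3HA=\mathcal V'$. We take the two fields to be canonical.

When $\dot s=0$, equation (3.2) holds with its first term replaced by the constraint $p=0$, and with $\sigma$ running over all the fields (appendix A). Hamilton's equations become

$$
\begin{gathered}
\ddot\tau+H\dot\tau+c_\chi^2(\kappa^2\tau-J/\lambda)=0,\\
\ddot\sigma+(3H+\mathcal F)\dot\sigma+\big(\kappa^2+\mathcal M+\tfrac32H\mathcal F\big)\sigma=\mathcal A\Big[\frac J\lambda+\frac{\kappa^2\tau-J/\lambda}b\Big].
\end{gathered}\tag{3.6}
$$

For growth rates $\Gamma\gg H$, the leading WKB approximation gives

$$
(\Gamma^2+\kappa^2)\left[\Gamma^2+\kappa^2+\mathcal V''-\kappa_J^2+\frac{\kappa_J^2\,\Gamma^2}{b(\Gamma^2+c_\chi^2\kappa^2)}\right]+A'^2\Gamma^2=0,\qquad\kappa_J^2=\frac{b\,\mathcal V'^2}{3\lambda\mathcal V}.\tag{3.7}
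$$

If $\kappa^2<\kappa_J^2-\mathcal V''$, the left side is negative at $\Gamma=0$ and positive at large $\Gamma$. There is then a positive root. This is a multi-field version of the instability of [8, 9].

To estimate the rate, let $\mathcal V$ and $A$ vary over a field range $F\lesssim1$, as in [2], and take $\lambda\ll1$ and $c_\chi\sim1$. Then $\kappa_J^2\sim H^2/\lambda F^2\gg|\mathcal V''|$. At $\kappa^2=\kappa_J^2/2$ the root satisfies

$$
\Gamma\gtrsim\min\big(\kappa_J,\ \kappa_J^2/|A'|\big)\sim H\min\big(1/(F\sqrt\lambda),\ 1/\lambda\big)\gg H ,
$$

consistently with the WKB approximation.

### 3.3 Decay at all wavelengths

Positivity alone does not bound the solutions of a time-dependent Hamiltonian system, so we now control the evolution itself. Consider a background obeying (2.7), with $0<\varepsilon\le1$, $\alpha,\lambda\le1$ and

$$
M\ge9H,\qquad|\dot\Omega|\le HM,\qquad|\dot M|\le\tfrac14HM .\tag{3.8}
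$$

Define

$$
\delta=\frac HM+\Big(1+\frac{|\Omega|}M\Big)\Big(|\eta|+\sqrt{(\alpha+\lambda)\varepsilon}\Big).\tag{3.9}
$$

*Every scalar, vector and tensor mode with $k\neq0$ then obeys (1.4). The constant $C$ is independent of $k$, $n$, $\mathcal V$, $\mathcal G_{ab}$ and the couplings.*

In each sector $\mathcal E$ is the Hamiltonian divided by $a^3$. The proof is in appendix B. It allows $|\Omega|\gg M$.

The hypotheses can always be met in section 2.2. First fix small $\alpha$ and $\lambda$. Then construct the trajectory, which determines $\Omega(t)$. Finally take $M$ constant and large. In this way $\delta$ can be brought arbitrarily close to $|\eta|$. The energy therefore decays like $a^{-3/2+C\delta}$ throughout slow roll. During an exit with $\eta=O(1)$, equation (1.4) still bounds it uniformly in $k$.

The energy controls the physical fluctuations. From (3.2) and $\dot\zeta=\partial\mathcal E_S/\partial p$,

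$$
\dot\zeta^2\le\frac{2\mathcal E_S}\varepsilon,\qquad|\sigma|^2\le\frac{2\mathcal E_S}{M^2},\qquad\kappa^2\chi^2\le\frac{2\mathcal E_S}{3\lambda\varepsilon H^2}.\tag{3.10}
$$

For small $\varepsilon$ and $\delta$, the curvature perturbation therefore freezes, while the isocurvature fields and the tilt decay, all exponentially in the number of $e$-folds.

The example of section 2.3 has $\eta=0$, $|\dot M|=\varepsilon HM$ and $|\dot\Omega|=\sqrt{\varepsilon(3-\varepsilon)/2}\,HM$. It satisfies (3.8) for $\varepsilon\le1/4$ and $c_2\ge6$, with

$$
\delta=O\big(1/c_2+\sqrt{\alpha+\lambda}\big).
$$

The estimate improves as the potential becomes steeper.

### 3.4 Primordial spectrum

We compute the spectrum of the backgrounds (2.7) at leading order in the aether couplings and in the usual heavy-field expansion.

Rescale $\tau=\hat\tau/\sqrt\lambda$ and $q=\sqrt\lambda\,\hat q$ at fixed $\alpha/\lambda$. Then (3.2) is smooth in $\sqrt\lambda$, and at $\lambda=0$ the pair $(\hat\tau,\hat q)$ decouples. The remaining equations are

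$$
\frac d{dt}(a^3p)=-2\varepsilon ak^2\zeta,\qquad\frac{\dot s\,\dot\zeta}{Hc_s^2}=\frac{Hp}{\dot s}+\frac{\Omega\cdot(\ddot\sigma+3H\dot\sigma+\kappa^2\sigma)}{M^2},\qquad c_s^2=\frac{M^2}{M^2+|\Omega|^2},\tag{3.11}
$$

together with the equation for $\sigma$. This is the familiar system of an inflaton coupled to heavy fields [11].

If $H/c_s\ll M$, the term containing $\sigma$ can be dropped near and after sound-horizon crossing. For slowly varying $\varepsilon$ and $c_s$, the standard result [12] is then

$$
\mathcal P_\zeta\simeq\frac{H^2}{8\pi^2\varepsilon c_s},\qquad r\simeq16\,\varepsilon c_s .\tag{3.12}
$$

#### The exponential potential

For the example of section 2.3, equation (2.12) gives

$$
c_s^2=\frac{2\varepsilon}{3+\varepsilon},\qquad n_s-1=-\frac{2\varepsilon}{1-\varepsilon},\qquad r\simeq16\,\varepsilon\sqrt{\frac{2\varepsilon}{3+\varepsilon}} .\tag{3.13}
$$

These are independent of $c_2$, provided $c_2\gg1/(\sqrt3\,c_s)$.

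For $n_s=0.965$ one finds $\varepsilon=0.017$, $c_s=0.11$ and $r=0.029$. This is below the bound $r<0.036$ of [13]. Ordinary power-law inflation with the same tilt gives $r\simeq0.28$.

There is room for the required hierarchy of scales. Take $c_2=30$, so that $\varepsilon_{\rm st}\simeq450$, and take $\alpha\simeq\lambda=10^{-3}$. The observed amplitude fixes $H\simeq1.7\times10^{-5}$. Then $M\simeq9\times10^{-4}$ and $\Omega\simeq8\times10^{-3}$, both below $\sqrt\alpha\simeq1/c_2\simeq0.03$.

## 4 Conclusion

Magnon inflation can realize any slow-roll history on any sufficiently steep potential, for any complete target space of dimension at least two. The resulting solutions have a positive fluctuation Hamiltonian at all wavelengths, and their linear fluctuations obey the uniform decay estimate (1.4). What makes this possible is that the one-form vanishes on the trajectory. Its field strength balances the slope, without producing either of the instabilities of section 3.2.

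These trajectories run nearly along level sets of $\mathcal V$. This is forced by (3.3) whenever $\ddot s$ is small. The tangential equation gives $|\ddot s+\mathcal V_{,s}|=6b\varepsilon H^3/\dot s$, which is at most $3b\sqrt{2\varepsilon}\,H^2$ for $m\ge0$. We have not determined whether steeper descent can be stable in the window $-\alpha(2-\varepsilon)H^2<m<0$, where the tilt does not grow but (3.2) is indefinite.

Our stability statements are linear and refer to the action (2.1). They describe an effective theory only when $M$ and $|\Omega|$ lie below its cutoff. The one-form is chosen to fit the potential, and we have not derived it from a UV theory. The bispectrum also remains to be computed.

## A Calculation of the reduced Hamiltonian

### A.1 Quadratic action

Use ADM variables with lapse $N=1+\nu$ and scalar shift $N_i=\partial_i\mathcal B$. Define $D=\dot\zeta-H\nu$ and $y=\kappa^2\mathcal B$. The unit constraint gives

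$$
U^0=\frac{\sqrt{1+h^{ij}U_iU_j}}N ,
$$

and to first order

$$
\theta:=\Theta-3H=3D+y+\kappa^2\chi,\qquad a_i=\partial_i(\nu-\dot\chi)+\dot u_i .
$$

Write $\Theta^2=\theta^2+6H\Theta-9H^2$ and integrate the middle term by parts. At $\sigma=0$ the Lagrangian becomes

$$
\tfrac12R+\frac{\dot s^2}{2N^2}-\mathcal V_e-mU^0-\tfrac\lambda2\theta^2+\tfrac\alpha2a_\mu a^\mu-\gamma\,\omega_{\mu\nu}\omega^{\mu\nu},\tag{A.1}
$$

with $\mathcal V_e=\mathcal V-\frac92\lambda H^2$ and $m=\mathcal A_s\dot s-3\lambda\dot H$. Varying $N$ and $a$ gives

$$
3H^2=\tfrac12\dot s^2+\mathcal V_e,\qquad m=\dot s^2+2\dot H ,
$$

which are (2.2) and (1.3).

In the vector sector the shift appears only in the Einstein-Hilbert term, and its constraint sets it to zero. Expanding the other terms of (A.1) gives (3.1).

In the scalar sector, the terms without spatial derivatives are

$$
a^3e^{3\zeta}\Big[-\frac{3(H+\dot\zeta)^2}N+\frac{\dot s^2}{2N}-N\mathcal V_e-m\Big].
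$$

Their quadratic part is $a^3(-3D^2+\frac12\dot s^2\nu^2)$, because the $\nu\zeta$ and $\zeta^2$ terms cancel by the background equations after an integration by parts. The Einstein-Hilbert term also contributes $-2Dy$ from the shift and $\kappa^2(\zeta^2+2\nu\zeta)$ from the spatial curvature.

It remains to include $\sigma$. The exact part of $\mathcal A$ contributes $\Lambda\Theta=3H\Lambda+J\theta+\dots$, while $\hat{\mathcal A}_i=-\frac12\mathcal F_{ij}\sigma^j+\dots$. Apart from $J\theta$, the terms linear in $\sigma$ are

$$
N\sqrt h\;\sigma^i\Big[-\frac{\rho_i\dot s^2}{N^2}-\mathcal V_{,i}+3H\mathcal A_i-\frac{\mathcal F_{is}\dot s}N\Big].
$$

The bracket vanishes at $N=1$ by (2.3), so these terms give $a^3\dot s\,\nu\,\Omega\cdot\sigma$. Altogether,

$$
\begin{aligned}
\frac{L_S}{a^3}={}&-3D^2-2Dy+\kappa^2(\zeta^2+2\nu\zeta)+\tfrac12\dot s^2\nu^2+\dot s\,\nu\,\Omega\cdot\sigma-\tfrac\lambda2\theta^2+J\theta\\
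&+\tfrac\alpha2\kappa^2(\dot\chi-\nu)^2-\tfrac m2\kappa^2\chi^2+\tfrac12\dot\sigma^2+\tfrac12\dot\sigma\cdot\mathcal F\sigma-\tfrac12\sigma\cdot(\kappa^2+\mathcal M)\sigma .
\end{aligned}\tag{A.2}
$$

For a static background the same computation applies in normal coordinates about the point. One sets $\dot s=m=0$ and lets $\sigma$ include all $n$ fields.

### A.2 Constraints

Trade $y$ for $\theta$. The $\theta$ equation gives $\lambda\theta=J-2D$, and the terms $-3D^2-2Dy-\frac\lambda2\theta^2+J\theta$ become

$$
gD^2+2D\Big(\kappa^2\chi-\frac J\lambda\Big)+\frac{J^2}{2\lambda}.
$$

Let $a^3p_\zeta$ and $ak^2q$ be the momenta of $\zeta$ and $\chi$. The Legendre transform, divided by $a^3$, is

$$
\frac{(p_\zeta-2\kappa^2\chi+2J/\lambda)^2}{4g}+\frac{\kappa^2q^2}{2\alpha}-\kappa^2\zeta^2+\frac m2\kappa^2\chi^2+\nu\,(Hp-\dot s\,\Omega\cdot\sigma)-\frac12\dot s^2\nu^2+\mathcal E_\sigma .\tag{A.3}
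$$

Here $\mathcal E_\sigma$ is the second line of (3.2), and

$$
p:=p_\zeta-\frac{2\kappa^2z}H,\qquad z:=\zeta-\frac q2 .
$$

Eliminating $\nu$ gives the first term of (3.2). If $\dot s=0$, it imposes $p=0$ instead.

Now put $\tau=\chi-z/H$, so that $p_\zeta-2\kappa^2\chi=p-2\kappa^2\tau$. The symplectic potential is

$$
a^3p_\zeta\dot\zeta+ak^2q\dot\chi=a^3p\dot\zeta+ak^2q\dot\tau+\frac{ak^2}H\frac d{dt}(z^2+zq)+\varepsilon ak^2zq .
$$

Since $d(a/H)/dt=a(1+\varepsilon)$, the last two terms equal $-ak^2(z^2+zq+\varepsilon z^2)$ up to a total derivative. The new variables are therefore canonical, and (A.3) gains the term $\kappa^2(z^2+zq+\varepsilon z^2)$. Adding this to $-\kappa^2\zeta^2$ leaves $\varepsilon\kappa^2z^2-\kappa^2q^2/4$, which gives (3.2).

## B Proof of the energy estimate

We add small cross terms to the energy to make the dissipation visible, a standard device for damped systems [14]. Throughout, $O(\cdot)$ involves only absolute constants.

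### B.1 Scalar modes

Put $\mu^2=\kappa^2+M^2$. On the backgrounds (2.7) we have $\mathcal E_S=\frac12|x|^2$, where

$$
\begin{gathered}
x_1=\frac{Hp}{\dot s}-\Omega\cdot\sigma,\qquad x_2=\sqrt{2\varepsilon}\,\kappa z,\qquad x_3=\pi,\qquad x_4=\mu\sigma,\\
x_5=\sqrt{\frac{2-\alpha}{2\alpha}}\,\kappa q,\qquad x_6=\frac{p-2\kappa^2\tau}{\sqrt{2g}},\qquad x_7=\sqrt m\,\kappa\chi .
\end{gathered}
$$

The components $x_3$ and $x_4$ are vectors with $n-1$ entries.

Because $a^3\mathcal E_S$ is the Hamiltonian, $\dot{\mathcal E}_S=x\cdot\partial_tx$, where $\partial_t$ acts at fixed canonical variables. Using $\partial_tp=-3Hp$, $\partial_tq=-Hq$ and (2.10), we find

$$
\begin{aligned}
\partial_tx_1&=-(3+\tfrac\eta2)H(x_1+\Omega\cdot\sigma)-\dot\Omega\cdot\sigma,\\
\partial_tx_2&=(\tfrac\eta2-1)Hx_2+H\sqrt{\tfrac{\alpha\varepsilon}{2-\alpha}}\;x_5,\\
\partial_tx_3&=-3Hx_3,\qquad\partial_tx_4=(\dot\mu/\mu)\,x_4,\qquad\partial_tx_5=-2Hx_5,\\
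\partial_tx_6&=-2Hx_6-H\sqrt{\tfrac{\lambda\varepsilon}2}\,(x_1+\Omega\cdot\sigma),\\
\partial_tx_7&=(\tfrac\eta2-1-\varepsilon)Hx_7+H\sqrt{3\lambda\varepsilon}\Big(\sqrt{\tfrac\alpha{4-2\alpha}}\;x_5+\sqrt{\tfrac\varepsilon2}\;x_2\Big).
\end{aligned}\tag{B.1}
$$

Every term containing $\eta$ or a square root is $O(\delta)H|x|$. Conditions (3.8) give

$$
-H\le\frac{\dot\mu}\mu\le\frac H4,\qquad|x_1\dot\Omega\cdot\sigma|\le\frac H2\big(x_1^2+|x_4|^2\big).
$$

Hence

$$
\frac{\dot{\mathcal E}_S}H\le-\tfrac52x_1^2-x_2^2-3|x_3|^2+\tfrac34|x_4|^2-2x_5^2-2x_6^2-x_7^2-3x_1\,\Omega\cdot\sigma+O(\delta)|x|^2 .\tag{B.2}
$$

We must cancel the term $x_1\Omega\cdot\sigma$, which is large when $|\Omega|\gg M$, and supply dissipation for $x_4$. Define

$$
Y=\Omega x_1-\mu x_4,\qquad\mathsf S=\mu^2\mathbb 1+\Omega\Omega^T,\qquad W=\mathsf S^{-1}Y,\qquad\omega^2=\mu^2+|\Omega|^2 .
$$

The linear map $(x_1,x_4)\mapsto Y$, multiplied by its transpose, equals $\mathsf S$. Also $\mathsf S^{-1}\Omega=\Omega/\omega^2$. Writing $X^2=x_1^2+|x_4|^2$, it follows that

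$$
Y\cdot W\le X^2,\qquad|W|\le X/\mu,\qquad|\Omega\cdot W|\le X .\tag{B.3}
$$

Hamilton's equations give

$$
\dot\sigma=x_3,\qquad\dot x_3=Y-3Hx_3,\qquad\dot x_1=-\kappa\hat x-\Omega\cdot x_3+\partial_tx_1,
$$

where $\hat x=(\sqrt{2\varepsilon}\,Hx_2+\sqrt m\,x_7)/\dot s$. By (1.3), $2\varepsilon H^2+m=\dot s^2$, so $\hat x^2\le x_2^2+x_7^2$. Differentiating $W$ gives

$$
\dot W=-x_3-\frac{\kappa\hat x\,\Omega}{\omega^2}+\mathsf R,\qquad\mathsf R=\frac\Omega{\omega^2}\,\partial_tx_1+\mathsf S^{-1}\big(\dot\Omega x_1-2\dot\mu x_4\big)-\mathsf S^{-1}\dot{\mathsf S}W .\tag{B.4}
$$

Each of the three terms in $\mathsf R$ is $O\big((1+|\eta|)H|x|/M\big)$:

- For the first, use (B.1) and $|\Omega|(1+|\Omega|/\mu)/\omega^2\le3/(2\mu)$.
- For the second, use $\|\mathsf S^{-1}\|\le\mu^{-2}$, $|\dot\Omega|\le H\mu$ and $|\dot\mu|\le H\mu$.
- For the third, use $\dot{\mathsf S}=2\mu\dot\mu\,\mathbb 1+\dot\Omega\Omega^T+\Omega\dot\Omega^T$, together with (B.3) and $|\Omega|/\omega^2\le1/(2\mu)$.

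Now define the modified energy

$$
\widetilde{\mathcal E}=\mathcal E_S+H\,x_3\cdot\big(3\sigma+\tfrac32W\big).\tag{B.5}
$$

By (B.3) and $M\ge9H$,

$$
|\widetilde{\mathcal E}-\mathcal E_S|\le\frac{9H}{2M}\,\mathcal E_S\le\frac12\mathcal E_S .\tag{B.6}
$$

The time derivative of the added term in (B.5), divided by $H$, is

$$
3x_1\,\Omega\cdot\sigma-3|x_4|^2+\tfrac32Y\cdot W+\tfrac32|x_3|^2-\tfrac32\,\frac{\kappa\hat x\,\Omega\cdot x_3}{\omega^2}+O(\delta)|x|^2 .\tag{B.7}
$$

The remainder collects the contributions of $\dot H$, of $-3Hx_3$ and of $\mathsf R$.

The first term of (B.7) cancels the large term in (B.2). Since $\kappa|\Omega|\le\omega^2/2$, the last displayed term is at most

$$
\tfrac34|\hat x||x_3|\le\tfrac14\hat x^2+\tfrac9{16}|x_3|^2 .
$$

Adding (B.2) and (B.7), and using (B.3), we obtain

$$
\frac1H\frac{d\widetilde{\mathcal E}}{dt}\le-x_1^2-\tfrac34\big(x_2^2+|x_4|^2+x_7^2\big)-\tfrac{15}{16}|x_3|^2-2x_5^2-2x_6^2+O(\delta)|x|^2 .
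$$

The right side is at most $-\big(\frac32-O(\delta)\big)\mathcal E_S$. With (B.6) this gives

$$
\frac{d\widetilde{\mathcal E}}{dt}\le-\big(\tfrac32-C\delta\big)H\,\widetilde{\mathcal E}.
$$

Integrating, and using (B.6) at both ends, proves (1.4) for the scalar modes.

### B.2 Vector and tensor modes

The vector energy is

$$
\mathcal E_V=\frac{\alpha\dot u^2+(\gamma\kappa^2+m)u^2}{2a^2}.
$$

Using (3.1) and $\dot m=(\eta-2\varepsilon)Hm$,

$$
\dot{\mathcal E}_V=-2H\mathcal E_V-\frac H{a^2}\Big[\alpha\dot u^2+\gamma\kappa^2u^2+\big(\varepsilon-\tfrac\eta2\big)mu^2\Big]\le-(2-|\eta|)H\mathcal E_V .
$$

For each graviton polarization, $\mathcal E_T\propto\dot h^2+\kappa^2h^2$ and $\ddot h+3H\dot h+\kappa^2h=0$, so $\dot{\mathcal E}_T\le-2H\mathcal E_T$. Both inequalities imply (1.4), which completes the proof.
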